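# An infinitesimal four-point characterization of lower curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedeva and Petrunin characterized nonnegatively curved length spaces by one quadratic inequality on quadruples. Lebedeva, Petrunin and Zolotov extended this to arbitrary positive weights. We show that the inequality need only hold locally and up to an error $O(\operatorname{diam}^7)$. The same Euclidean expression characterizes every lower curvature bound, with a sharp constant. Once some lower bound is known, it suffices to test infinitesimal quadruples of one shape, with the optimal error $o(\operatorname{diam}^4)$. No assumption on dimension or local compactness is made.

## 1. Introduction

Let $\mathbb M_\kappa$ be the model plane of curvature $\kappa$. Write $\tilde\angle_\kappa(z;x,y)$ for the angle at $z$ in the model triangle of $z,x,y$ in $\mathbb M_\kappa$. A complete length space has *curvature $\ge\kappa$* if

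$$\tilde\angle_\kappa(p;x_1,x_2)+\tilde\angle_\kappa(p;x_2,x_3)+\tilde\angle_\kappa(p;x_3,x_1)\le2\pi \tag{1}$$

whenever the three angles are defined.

Fix $\lambda_1,\lambda_2,\lambda_3>0$ with sum $1$, and put

$$Q(p;x_1,x_2,x_3)=\sum_i\lambda_i|px_i|^2-\sum_{i<j}\lambda_i\lambda_j|x_ix_j|^2 .$$

We write $\ell$ for the diameter of the quadruple and $A$ for the area of the Euclidean model triangle of $x_1,x_2,x_3$. The *shape* of a configuration is its list of distances divided by its diameter.

### Previous results

Following the work of Berg–Nikolaev [BN] and Sato [S] on CAT(0) spaces, Lebedeva and Petrunin [LP] proved that a complete length space has curvature $\ge0$ if and only if $Q\ge0$ on all quadruples, for $\lambda_i=1/3$. They also gave trigonometric versions for other bounds.

The strongest extension I know is due to Lebedeva, Petrunin and Zolotov [LPZ]. They show that any fixed positive weights work. They also show that every nontrivial quadratic four-point condition with the local-to-global property describes nonnegative curvature. In both papers the characterizing inequality is assumed to hold exactly.

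Two other results are related. Su, Sun and Wang [SSW] detect curvature bounds by right-angled triangles, in spaces already known to be Alexandrov. Han and Yin [HY] study a quadruple condition with errors, which admits non-Alexandrov spaces.

### New results

Throughout, $X$ is a complete length space.

**Theorem A.** *$X$ has curvature $\ge0$ if and only if every point has a neighborhood in which $Q\ge-C\ell^7$ for some constant $C$.*

For equal weights, the condition reads
$$|px|^2+|py|^2+|pz|^2\ge\tfrac13\left(|xy|^2+|yz|^2+|zx|^2\right)-O(\ell^7).$$

The difficulty is that a change of curvature changes $Q$ by a term of order $A^2$. For thin triangles this is arbitrarily small compared with $\ell^7$. So the error cannot be absorbed by lowering the curvature bound and applying Toponogov's theorem.

Theorem A is a special case of the next result. Fix a nondegenerate triangle $v_1v_2v_3\subset\mathbb R^2$ with $\sum\lambda_iv_i=0$, and let $q_0=(0;v_1,v_2,v_3)$.

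**Theorem B.** *Let $\kappa\in\mathbb R$. Then $X$ has curvature $\ge\kappa$ if and only if the following hold at every $x_*\in X$.*

*(a) For some $C$, all quadruples near $x_*$ satisfy $Q\ge-C(A^2+\ell^7)$.*

*(b) Along every sequence of quadruples that tends to $x_*$ and whose shapes converge to that of $q_0$,*
$$Q\ge\tfrac43\kappa\lambda_1\lambda_2\lambda_3A^2-o(\ell^4).$$

This follows from two local statements. Let $K(x_*)\in[-\infty,\infty]$ be the supremum of those $\kappa$ for which (1) holds in some neighborhood of $x_*$.

**Theorem C.**

*(i) If (a) holds at $x_*$, then $K(x_*)>-\infty$.*

*(ii) Suppose $K=K(x_*)$ is finite. Let $q_r\subset\mathbb M_K$ be the image of $r\cdot q_0$ under an exponential map. Then there are $r_n\to0$ and quadruples in $X$ tending to $x_*$ whose six distances differ from those of $q_{r_n}$ by $o(r_n^3)$.*

Lebedeva and Petrunin asked for a general pattern behind the self-improvement of four-point conditions. Part (ii) gives one among spaces that locally have some lower curvature bound.

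**Corollary D.** *Suppose $K>-\infty$ everywhere. Each of the following implies that $X$ has curvature $\ge0$.*

1. *Jung's inequality $\max_i|px_i|\ge\frac1{\sqrt3}\min_{i<j}|x_ix_j|$ holds up to $o(\ell^3)$ as the quadruple tends to any point.*
2. *All quadruples satisfy $F\ge0$, where $F$ is a homogeneous function of the six squared distances that is nonnegative on quadruples in $\mathbb R^3$, is $C^1$ near $q_0$, and has $F(q_0)=0$, $dF(q_0)\ne0$.*

Since the weights are arbitrary, $q_0$ can be any planar triangle together with an interior point.

**Sharpness.** The error $o(\ell^4)$ in (b) is optimal. Theorems A, B and C(i) become false if $\ell^7$ is replaced by $\ell^4$ (see §6). I do not determine the best exponent between $4$ and $7$.

### Tools and credit

We use four standard facts, all of which can be found in [AKP].

- **Globalization** [BGP]. If (1) holds locally in a complete length space, then the space has curvature $\ge\kappa$.
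- **Kirszbraun's theorem** [LS1]. For a small quadruple in a space of curvature $\ge\kappa$, the solid model triangle $\tilde x_1\tilde x_2\tilde x_3\subset\mathbb M_\kappa$ contains a point $\tilde p$ with $|\tilde p\tilde x_i|\le|px_i|$ for all $i$.
- The ultrapower of a length space is geodesic.
- Alexandrov's upper angles satisfy the triangle inequality.

The iteration along a geodesic in §3 comes from [LP, LPZ]. Splitting hinges is classical in proofs of Toponogov's theorem [LS2, AKP], and weighted forms of Alexandrov's lemma appear in [Li]. The main new ingredient is the contraction argument in §4, which shows that a failure of comparison cannot be confined to thin hinges.

## 2. Model triangles and hinges

"Near $x_*$" means in a sufficiently small ball about $x_*$. The notation $f\lesssim g$ means $f\le Cg$ with $C$ independent of the configuration. For a triangle or a hinge, $A$ and $\ell$ denote the Euclidean model area and the diameter of its three vertices.

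Let $\operatorname{sn}$ solve $\operatorname{sn}''+\kappa\operatorname{sn}=0$ with $\operatorname{sn}0=0$ and $\operatorname{sn}'0=1$. Put $\operatorname{md}t=\int_0^t\operatorname{sn}$. We need Legendre's theorem uniformly in the shape.

**Lemma 1.** *For bounded $\kappa$ and all small triangles,*
$$\tilde\angle_\kappa=\tilde\angle_0+\left(\kappa/3+O(\ell^2)\right)A.$$

*Proof.* The degenerate case is clear. Otherwise, let the angle $\theta$ be opposite the side $a$, let $b,c$ be the other sides, and let $p$ be the semiperimeter. Then
$$\tan^2\frac\theta2=\frac{\operatorname{sn}(p-b)\operatorname{sn}(p-c)}{\operatorname{sn}p\,\operatorname{sn}(p-a)}.$$
The function $g(t)=\log(\operatorname{sn}t/t)$ is even, and $g''=-\kappa/3+O(t^2)$. Passing from curvature $0$ to curvature $\kappa$ therefore changes $\log\tan(\theta/2)$ by
$$-\tfrac12\left[g(p)-g(p-b)-g(p-c)+g(p-b-c)\right]=\left(\kappa/6+O(\ell^2)\right)bc.$$
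Finally, $d\theta=\sin\theta\,d\log\tan(\theta/2)$, and $\sin\theta$ changes by a factor $1+O(\ell^2)$ along the way. ∎

For a small quadruple in $\mathbb M_\kappa$, write $x_i=\exp_pw_i$, and let $A_{ij}$ be the Euclidean model area of $p,x_i,x_j$. Lemma 1 and the law of cosines give
$$|x_ix_j|^2=|w_i-w_j|^2-\left(\tfrac43\kappa+O(\ell^2)\right)A_{ij}^2. \tag{2}$$
Hence
$$Q=\Big|\sum\lambda_iw_i\Big|^2+\left(\tfrac43\kappa+O(\ell^2)\right)\sum_{i<j}\lambda_i\lambda_jA_{ij}^2. \tag{3}$$

Condition (a) and the value $K(x_*)$ are preserved on passing to the ultrapower. Every quadruple in the ultrapower can be approximated arbitrarily well by quadruples in $X$, including the distances to $x_*$. So **in §§2–5, which prove Theorem C, we assume that $X$ is geodesic.**

A *hinge* $H=(z;x,y)$ is a pair of nonconstant geodesics $[zx]$, $[zy]$, called its *legs*. Let $x_t,y_t$ be the points of the legs at distance $t$ from $z$. Define
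$$\angle H=\liminf_{t\to0}\tilde\angle_0(z;x_t,y_t),\qquad \delta_\kappa(H)=\tilde\angle_\kappa(z;x,y)-\angle H.$$

To *split* $H$ at an interior point $m\ne y$ of $[zx]$, choose a geodesic $[my]$ and form the three hinges
$$H_1=(z;m,y),\qquad H_2=(m;z,y),\qquad H_3=(m;x,y).$$
We call $X$ *balanced* near $x_*$ if $\angle H_2+\angle H_3\le\pi$ for all splittings there. Put
$$\theta=\tilde\angle_\kappa(z;x,y),\qquad \theta_1=\tilde\angle_\kappa(z;m,y),$$
$$d=\theta-\theta_1,\qquad e=\tilde\angle_\kappa(m;z,y)+\tilde\angle_\kappa(m;x,y)-\pi.$$
In a balanced space,
$$\delta_\kappa(H)=\delta_\kappa(H_1)+d,\qquad e\le\delta_\kappa(H_2)+\delta_\kappa(H_3). \tag{4}$$
Concavity of the sine on $[0,\pi]$ also gives
$$\cos\theta_1-\cos\theta\ge\sin(d/2)\sin\theta\qquad\text{if }d\ge0. \tag{5}$$

**Lemma 2.** *For a small hinge, let $t=\operatorname{sn}|mx|/\operatorname{sn}|zx|$ and $\varphi=\pi-\tilde\angle_\kappa(m;z,y)$. Then*
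$$\operatorname{sn}|zy|\,(\cos\theta_1-\cos\theta)=t\operatorname{sn}|my|\,(\cos\varphi-\cos(\varphi+e)). \tag{6}$$
*In particular, $d$ and $e$ have the same sign. If $|zx|\ge|zy|$ and $0<e<\pi$, then $\tan(d/2)\le t\tan(e/2)$.*

*Proof.* Draw the model triangle $\tilde z\tilde m\tilde y$. Extend $\tilde z\tilde m$ to a point $\bar x$ with $|\tilde m\bar x|=|mx|$. By the law of cosines, both sides of (6) equal $\operatorname{md}|xy|-\operatorname{md}|\bar x\tilde y|$.

For the last claim, put
$$h=\operatorname{sn}|zy|\sin\theta_1=\operatorname{sn}|my|\sin\varphi,\qquad u=\operatorname{sn}|zy|\cos\theta_1,\qquad v=\operatorname{sn}|my|\cos\varphi.$$
Let $w$ be minus the derivative of $\operatorname{md}|\tilde y\,\cdot\,|$ along $[\tilde z\bar x]$. It satisfies $w''+\kappa w=0$, with $w(\tilde z)=u$ and $w(\tilde m)=v$. Also $w(\bar x)\le0$, because $|zy|\le|zx|$. Hence
$$v=tu+\frac{\operatorname{sn}|zm|}{\operatorname{sn}|zx|}\,w(\bar x)\le tu.$$

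Let $E=\tan(e/2)$ and $d^*=2\arctan(tE)$. The right side of (6) is positive and equals
$$\frac{2tE(h+vE)}{1+E^2}\le\frac{2tE(h+utE)}{1+t^2E^2}=\operatorname{sn}|zy|\,(\cos\theta_1-\cos(\theta_1+d^*)).$$
Since the cosine is strictly decreasing on $[0,\pi]$, this rules out $d>d^*$. ∎

The next lemma is standard. We include it because of our definition of angle.

**Lemma 3.** *Inequality (1) holds near $x_*$ if and only if $X$ is balanced and $\delta_\kappa\le0$ near $x_*$.*

*Proof.* Either condition gives $e\le0$ for every splitting: apply (1) to $(m;z,x,y)$, or use (4). By Lemma 2, model angles do not decrease when a leg is shortened. Thus $\angle H$ is the upper angle, and $\delta_\kappa\le0$. Letting the legs shrink in $e\le0$ gives balance. This proves one direction.

For the other, take an interior point $w$ of $[px_1]$ close to $p$. The sum in (1), with $w$ in place of $p$, is at most
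$$\angle(w;x_1,x_2)+\angle(w;x_2,p)+\angle(w;p,x_3)+\angle(w;x_3,x_1)\le2\pi.$$
Now let $w\to p$. ∎

## 3. From quadruples to hinges

**Proposition 4.** *Suppose (a) holds at $x_*$. Then $X$ is balanced near $x_*$. Moreover, for every $b<5/2$, all hinges near $x_*$ satisfy*
$$\delta_0\lesssim A+\ell^b. \tag{P$_b$}$$

All model angles in this section are Euclidean.

### Step 1: identities

Fix a geodesic $[zx]$ of length $L$ and a point $m$ on it with $|zm|=sL$, where $0<s<1$. For any point $w$, put
$$G(w)=(1-s)|wz|^2+s|wx|^2-s(1-s)L^2-|wm|^2.$$
Draw the model triangle with $\tilde z=(-sL,0)$, $\tilde x=((1-s)L,0)$ and $\tilde w=(\xi,h)$, where $h\ge0$. Set
$$r=|wm|,\qquad\varphi=\pi-\tilde\angle(m;z,w),\qquad\psi=\tilde\angle(m;x,w).$$
The law of cosines gives
$$G(w)=2|zm||zw|\left(\cos\tilde\angle(z;m,w)-\cos\tilde\angle(z;x,w)\right), \tag{7}$$
$$G(w)=2s(1-s)Lr(\cos\varphi-\cos\psi),\qquad \xi=r\left(s\cos\varphi+(1-s)\cos\psi\right), \tag{8}$$
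$$G(w)=\xi^2+h^2-r^2\le h^2. \tag{9}$$

Let $\mu=\lambda_1$ and $\tau=\lambda_3/(\lambda_2+\lambda_3)$. When $s=\tau$, expanding $Q$ gives
$$Q(p;w,z,x)=\mu|pw|^2+(1-\mu)\left(G(p)+|pm|^2\right)-\mu(1-\mu)\left(G(w)+r^2\right). \tag{10}$$
If also $|pm|=\mu r>0$, this becomes
$$Q(p;w,z,x)=(1-\mu)\left(G(p)-\mu G(w)\right)+2\mu^2r^2\left(1-\cos\tilde\angle(m;p,w)\right). \tag{11}$$
Note that $G$ vanishes on $[zx]$.

Given $y\ne m$, choose $y_k\in[my]$ with $|my_k|=\mu^k|my|$. A subscript $k$ will refer to $w=y_k$. Let $\ell=\operatorname{diam}\{z,x,y\}$. For $s=\tau$, condition (a) and (11) give
$$G(y_k)\le\mu^{-1}G(y_{k+1})+C(L^2h_k^2+\ell^7). \tag{12}$$

### Step 2: a crude estimate

Let $s=\tau$. Taking $p=m$ in (10) gives $G(y_n)\lesssim\mu^{2n}\ell^2+\ell^4$. By (12),
$$G(y)\lesssim\mu^n\ell^2+\mu^{-n}\ell^4.$$
Choosing $\mu^n$ comparable to $\ell$ gives $G(y)\lesssim\ell^3$.

The same bound holds uniformly in $s$. To see this, regard $G(y)$ as a continuous function $g(s)$ with $g(0)=g(1)=0$. Applying the bound to subsegments gives
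$$g((1-\tau)s_1+\tau s_2)\le(1-\tau)g(s_1)+\tau g(s_2)+C\ell^3\qquad(s_1<s_2).$$
An interior maximum point of $g$ can be written in this form with $s_1=0$ or $s_2=1$. Hence $\max g\le C\ell^3/\min(\tau,1-\tau)$.

This has two consequences.

- Take $z,x,y$ at equal distances $t\to0$ from $m$. Then (8) shows that the two adjacent model angles have sum at most $\pi+o(1)$. So $X$ is balanced near $x_*$.
- Suppose both legs of a hinge have length in $[t,t/\tau]$. By (7), shortening both to length $t$ decreases the model angle by at most $o(1)$ as $t\to0$.

### Step 3: improving one splitting

The estimate $(\mathrm P_0)$ is trivial. Assume $(\mathrm P_b)$ with $0\le b<5/2$, and set
$$b'=\min\left\{b+1,\ \tfrac12\left(b+\tfrac52\right)\right\}.$$
We will prove $(\mathrm P_{b'})$. The iterates of $b\mapsto b'$ tend to $5/2$, so this proves the proposition.

Let $|zy|\le|zx|=L<1$ and $s=\tau$. We first show
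$$\tilde\angle(z;x,y)-\tilde\angle(z;m,y)\lesssim A+L^{b'}, \tag{13}$$
where $A$ is the model area of $z,x,y$. By (7), we may assume $G(y)>0$. Put $W=h_0+L^{1+b}$, so that $W\ge L^{7/2}$. We claim
$$G(y)\lesssim L^{7/2}W+L^2W^2. \tag{14}$$

The proof of (14) uses $|zy|\le L$ only through $\ell\le2L$. It is otherwise symmetric under exchanging $(z,\lambda_2)$ with $(x,\lambda_3)$, so we may assume $\xi_0\ge0$. By (8), $\cos\varphi_0\ge\xi_0/r_0\ge0$. By (9), $r_0\sin\varphi_0\le h_0$. Hence $r_0\varphi_0\lesssim h_0$.

For hinges of diameter $O(L)$, estimate $(\mathrm P_b)$ gives $\tilde\angle\le\angle+CL^2\sin\tilde\angle+CL^b$. For small $L$ it follows that
$$\tilde\angle\lesssim\angle+L^b,\qquad \pi-\angle\lesssim\pi-\tilde\angle+L^b.$$
By balance, for every $p\in[mx]$ other than $m$,
$$\tilde\angle(m;p,y_k)\lesssim\angle(m;x,y)+L^b\le\pi-\angle(m;z,y)+L^b\lesssim\varphi_0+L^b.$$
Therefore
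$$r_k^2\left(1-\cos\tilde\angle(m;p,y_k)\right)\lesssim\mu^{2k}W^2. \tag{15}$$

Suppose $G(y_k)>0$. Then $\xi_k\ge r_k\cos\psi_k$ by (8). So (15) with $p=x$ gives
$$r_k^2-\xi_k^2\le2r_k(r_k-\xi_k)\lesssim\mu^{2k}W^2.$$
We also have
$$G(y_k)\lesssim\mu^{2k}W^2+L^2h_k^2+L^7.$$
Indeed, if $\mu r_k\le|mx|$, this follows from (a), (11) and (15), using the point $p\in[mx]$ with $|pm|=\mu r_k$. Otherwise $L\lesssim r_k$, and it follows from (8) and (15).

Add the last two estimates, use (9), and absorb the term $L^2h_k^2$. We obtain
$$G(y_k)>0\quad\Longrightarrow\quad G(y_k)\le h_k^2\lesssim\mu^{2k}W^2+L^7. \tag{16}$$

Let $n\ge0$ be the least integer with $\mu^nW\le L^{7/2}$. Iterate (12), stopping at $n$ or at the first $k$ with $G(y_k)\le0$, whichever comes first. By (16),
$$G(y)\lesssim\mu^{-n}L^7+\sum_{k<n}\mu^{-k}\left(L^2\mu^{2k}W^2+L^7\right)\lesssim L^{7/2}W+L^2W^2.$$
This proves (14).

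Substituting the value of $W$ gives
$$G(y)\lesssim h_0(L^{7/2}+L^2h_0)+L^{2+2b'}.$$
We also have $0<G(y)\le h_0^2$, and $\min(h_0^2,L^{2+2b'})\le h_0L^{1+b'}$. Hence
$$G(y)\lesssim h_0\left(L^2h_0+L^{1+b'}\right).$$
By (5) and (7), the left side of (13) is $\lesssim G(y)/(Lh_0)$. Since $A=Lh_0/2$, this proves (13).

### Step 4: summation

Starting from $H=(z;x,y)$, repeatedly shorten the longer leg by the factor $\tau$. After $k$ steps, let $\vartheta_k$ be the model angle and $L_k$ the length of the longer leg. Then $L_{k+2}\le\tau L_k$, and (13) gives
$$\vartheta_{k+1}\ge\vartheta_k-C\tau^k|zx||zy|\sin\vartheta_k-CL_k^{b'}.$$
For small hinges the right side is increasing in $\vartheta_k$. So $D_k=(\vartheta_0-\vartheta_k)^+$ satisfies
$$D_{k+1}\le D_k+C\tau^k|zx||zy|(\sin\vartheta_0+D_k)+CL_k^{b'}.$$
Since $\prod(1+C\tau^k)<\infty$, we get $D_k\lesssim A+\ell^{b'}$ uniformly in $k$.

For small $t$, take the last $k$ for which both legs have length at least $t$. Both lengths then lie in $[t,t/\tau]$. By Step 2, $\tilde\angle(z;x_t,y_t)\ge\vartheta_k-o(1)$. Letting $t\to0$ proves $(\mathrm P_{b'})$. ∎

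## 4. Violations cannot be confined to thin hinges

### A splitting rule for degenerate hinges

We identify hinge shapes that differ by exchanging the legs. Degenerate shapes are realized on a line. If $k\in[1,\infty)$ is the ratio of the longer leg to the shorter, the shape is either *straight*, denoted $S_k$ (angle $\pi$), or *folded*, denoted $F_k$ (angle $0$). There is one more limiting shape $N$, in which one leg has length zero. Let $\mathcal D$ be the set of all these shapes.

Split $g\in\mathcal D$ on its longer leg $[zx]$ at $|zm|=s|zx|$, where
$$s=\tfrac12\ \text{ for }S_1,F_1,N;\qquad s=\tfrac{k-1}{2k}\ \text{ for }S_k,\ k>1;\qquad s=\tfrac1k\ \text{ for }F_k,\ k>1.$$
Here $m=y$ is allowed, and produces the shape $N$. Let $g_1,g_2,g_3\in\mathcal D$ be the resulting shapes. Let $\rho_i\in(0,1]$ be the ratios of their diameters to the original diameter. Put
$$(c_1,c_2,c_3)=(1,1-s,1-s),\qquad(\alpha_1,\alpha_2,\alpha_3)=(s,s,1-s).$$
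Define two positive operators on functions on $\mathcal D$:
$$Tf(g)=\sum_ic_i\rho_i^\beta f(g_i),\qquad T'f(g)=\sum_ic_i\alpha_i^{1-\eta}\rho_i^{2\eta}f(g_i).$$

**Lemma 5.** *There are $\beta\in(2,5/2)$ and $\eta\in(0,1/2)$ such that $T^j1\to0$ and $(T')^j1\to0$ as $j\to\infty$.*

*Proof.* The seven shapes below form a set closed under splitting. The table defines functions $f$ and $u$ on this set. It lists upper bounds for $Tf$ at $\beta=5/2$, and for
$$U(g)=\sum_ic_i\alpha_i\left(\ln(\rho_i^2/\alpha_i)+u(g_i)\right).$$

| $g$ | $s$ | $g_1,g_2,g_3$ | $\rho_1,\rho_2,\rho_3$ | $f$ | $Tf<$ | $u$ | $U<$ |
|---|---|---|---|---|---|---|---|
| $S_1$ | 1/2 | $S_2,F_3,S_3$ | 3/4, 3/4, 1 | 100 | 98.4 | 0 | −0.18 |
| $S_2$ | 1/4 | $S_2,F_3,S_1$ | 1/2, 1/2, 1 | 97 | 95.8 | −0.1 | −0.12 |
| $S_3$ | 1/3 | $S_1,F_2,S_1$ | 1/2, 1/2, 1 | 89 | 87.8 | −0.2 | −0.24 |
| $N$ | 1/2 | $N,F_1,S_1$ | 1/2, 1/2, 1 | 71 | 70.3 | −0.8 | −0.82 |
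| $F_1$ | 1/2 | $F_2,S_1,F_1$ | 1, 1, 1/2 | 87 | 86.7 | −0.3 | −0.32 |
| $F_2$ | 1/2 | $F_1,N,N$ | 1/2, 1/2, 1/2 | 29 | 28.0 | −1.2 | −1.24 |
| $F_3$ | 1/3 | $F_1,N,N$ | 1/3, 1/3, 2/3 | 27 | 25.8 | −1.4 | −1.42 |

For example, $Tf(S_1)=(3/4)^{5/2}(97+27/2)+89/2$.

In every row $Tf<f$, and this persists for $\beta$ slightly below $5/2$. In every row also $U<u$. Since $\sum c_i\alpha_i=1$,
$$e^{-\eta u}\,T'(e^{\eta u})=1+\eta(U-u)+O(\eta^2)<1$$
for small $\eta>0$.

Thus, for each $R\in\{T,T'\}$, there are a positive function $\chi$ on the seven shapes and a number $q<1$ with $R\chi\le q\chi$. Normalize so that $\chi\le1$. Extend $\chi$ by $6$ on the remaining folded shapes and by $28$ on the remaining straight shapes. All coefficients of $R$ are at most $1$.

- A remaining folded shape splits into $F_1,N,N$. So $R\chi\le3$ there.
- A remaining straight shape has $\rho_1=1/2$ and $s<1/2$, so its first coefficient is at most $1/2$. Its second piece is folded and its third is $S_1$. So $R\chi\le14+6+1=21$ there.

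Hence $R\chi\le\max(q,3/4)\chi$ on $\mathcal D$. Since $\chi$ is bounded above and away from zero, the lemma follows. ∎

Fix these values of $\beta$ and $\eta$.

**Proposition 6.** *Suppose $X$ is balanced and satisfies $(\mathrm P_\beta)$ near $x_*$. Let $\kappa_n>K(x_*)$ be a bounded sequence. Then, along a subsequence, there are hinges $H^n\to x_*$ with $\delta_{\kappa_n}(H^n)>0$ whose shapes converge to a nondegenerate triangle.*

*Proof.* For $H=(z;x,y)$, put
$$\sigma(H)=2|zx|+2|zy|+|xy|,\qquad\Phi(H)=\ell^\beta+A^{1-\eta}\ell^{2\eta}.$$
Call $H$ *$n$-admissible* if
$$\min(|x_*x|,|x_*y|)+2\sigma(H)<1/n.$$
Let $M_n$ be the supremum of $\delta_{\kappa_n}/\Phi$ over all $n$-admissible hinges. For large $n$, it is finite by $(\mathrm P_\beta)$ and Lemma 1. It is positive by Lemma 3, since $\kappa_n>K(x_*)$.

**Claim.** *Let $H=H^n$ be $n$-admissible hinges, defined for infinitely many $n$, whose shapes converge to $g\in\mathcal D$. Then for each fixed $j\ge0$,*
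$$\delta_{\kappa_n}^+(H)\le M_n\left[(T^j1)(g)\,\ell^\beta+((T')^j1)(g)\,A^{1-\eta}\ell^{2\eta}+o(\Phi(H))\right]. \tag{17}$$

The claim implies the proposition. Choose $n$-admissible hinges with $\delta_{\kappa_n}>M_n\Phi/2$, and pass to a subsequence with converging shapes. If the limit were degenerate, Lemma 5 and (17) with large $j$ would give a contradiction.

We prove the claim by induction on $j$. The case $j=0$ is the definition of $M_n$. For the inductive step, only indices with $\delta_{\kappa_n}(H)>0$ matter. Split the longer leg $[zx]$ at the fraction $s=s(g)$. We have $m\ne y$, since otherwise the model angle of $H$ would be zero. Write $A_i,\ell_i$ for the area and diameter of $H_i$. Constants below may depend on $g$.

*Areas and shapes of the pieces.* Put $E=A+A_1+A_2+A_3+\ell^\beta$, and consider $d,e$ for $\kappa=0$. Lemma 1 gives $\delta_0(H)\ge-CA$. By (4) and $(\mathrm P_\beta)$, we get $d\ge-CE$ and $e\le CE$. Lemma 2 then gives $|d|\lesssim E$.

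By (9), $G(y)$ is the amount by which $|my|^2$ falls short of its value in the Euclidean model triangle of $H$. By (7),
$$|G(y)|\lesssim AE+\ell^2E^2.$$
By Heron's formula, squared area is a quadratic polynomial in the squared side lengths. Therefore
$$|A_i^2-\alpha_i^2A^2|\lesssim\ell^2AE+\ell^4E^2,$$
and so $A_i\le\alpha_iA+C\ell^2E$. Summing over $i$ and absorbing gives $E\lesssim A+\ell^\beta$. Consequently
$$A_i\le(\alpha_i+o(1))A+C\ell^{2+\beta}.$$
Also $G(y)=o(\ell^2)$. So the shape of $H_i$ tends to $g_i$, and $\ell_i/\ell\to\rho_i$. Since $2+\beta(1-\eta)>\beta$, we obtain
$$\ell_i^\beta=(\rho_i^\beta+o(1))\ell^\beta,\qquad A_i^{1-\eta}\ell_i^{2\eta}\le\alpha_i^{1-\eta}\rho_i^{2\eta}A^{1-\eta}\ell^{2\eta}+o(\Phi(H)). \tag{18}$$

*The pieces are $n$-admissible for large $n$.*

- For $H_1$, one endpoint moves by $|mx|$, and $\sigma$ decreases by at least $|mx|$.
- For $H_3$, the endpoints are unchanged, and $\sigma$ does not increase.
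- For $H_2$, one endpoint moves by $|zx|$, so it suffices to have $\sigma(H)-\sigma(H_2)\ge|zx|/2$.

To check the last inequality, normalize the legs of the limit shape to be $1$ and $a\le1$. The limit of $(\sigma(H),\sigma(H_2))$ is $(3+3a,\,4s+3a)$ for straight shapes and for $N$. It is $(4,3)$ for $F_1$, and $(3+a,\,3a)$ for the other folded shapes. In every case the difference is at least $1$.

*The recursion.* Apply (4) and Lemma 2 with $\kappa=\kappa_n$. Here $e^+\to0$ and $t\to1-s$, so
$$\delta_{\kappa_n}(H)\le\sum_i(c_i+o(1))\,\delta_{\kappa_n}^+(H_i).$$
Apply (17) to each $H_i$ and use (18). This gives (17) for $j+1$. ∎

## 5. Proof of Theorem C

**Part (i).** By Proposition 4, $X$ is balanced and $\delta_0\le C(A+\ell^\beta)$ near $x_*$. Put $\kappa=-3(C+1)$. By Lemma 1,
$$\delta_\kappa\le-(1-o(1))A+C\ell^\beta.$$
Since $\beta>2$, this is eventually negative along every sequence of hinges that tends to $x_*$ and has a nondegenerate limit shape. Proposition 6 with $\kappa_n=\kappa$ therefore rules out $K(x_*)<\kappa$.

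**Part (ii).** Apply Lemmas 1 and 3 with arbitrary $\kappa<K$. They show that $X$ is balanced and satisfies $(\mathrm P_\beta)$ near $x_*$, and that
$$\delta_K\le o(\ell^2) \tag{19}$$
along every sequence of hinges tending to $x_*$.

Call such a sequence *tight* if its shapes converge to a nondegenerate triangle and $\delta_K=o(\ell^2)$. Proposition 6 with $\kappa_n=K+1/n$, together with Lemma 1 and (19), provides a tight sequence. Denote its diameters by $\ell_n$. From now on, model triangles lie in $\mathbb M_K$.

*Splitting preserves tightness.* Split a tight sequence on either leg, at fractions converging to a number in $(0,1)$. By (4) and (19), $d\ge-o(\ell^2)$ and $e\le o(\ell^2)$. Since the limit is nondegenerate, (5) and (6) give $d\le o(\ell^2)$. Thus $d=o(\ell^2)$, and
$$|my|=|\tilde m\tilde y|+o(\ell^3), \tag{20}$$
where $\tilde m$ corresponds to $m$ in the model triangle $\tilde z\tilde x\tilde y$.

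It follows that the two model angles at $m$ differ by $o(\ell^2)$ from the angles at $\tilde m$. Hence $e=o(\ell^2)$. By (4) and (19), all three sequences $H_1,H_2,H_3$ are tight.

*Prescribing the angle.* Suppose a tight sequence has limit angle $\omega_0$, and let $\omega_n\to\omega\in(\omega_0,\pi)$. Shorten $[zy]$ by a fixed factor, so that the exterior angle at $x$ of the limit triangle exceeds $\omega$. For large $n$ there is then a point $\tilde m\in[\tilde z\tilde x]$ with $\angle\tilde x\tilde m\tilde y=\omega_n$. Its limiting position is interior and depends only on $\omega$.

Split at the corresponding point $m$. Then $H_3$ is tight with angle $\omega_n+o(\ell_n^2)$, and $H_2$ is tight with limit angle $\pi-\omega$.

Taking $\omega$ close to $\pi$ produces arbitrarily small limit angles. So two applications of this construction realize any sequence $\omega_n\to\omega\in(0,\pi)$ up to $o(\ell_n^2)$. The resulting leg lengths, divided by $\ell_n$, have positive limits that depend on the sequence $\omega_n$ only through $\omega$.

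*Building the quadruple.* Let $\omega$ be the angle of $v_1v_2v_3$ at $v_1$. Put $r_n=c\ell_n$ for a sufficiently small constant $c>0$, and write $q_{r_n}=(\tilde p;\tilde x_1,\tilde x_2,\tilde x_3)$. Let $\omega_n$ be the angle of this triangle at $\tilde x_1$.

Realize $\omega_n$ as above, and shorten the legs to lengths $|\tilde x_1\tilde x_2|$ and $|\tilde x_1\tilde x_3|$. This gives a tight sequence $(x_1;x_2,x_3)$ with
$$|x_2x_3|=|\tilde x_2\tilde x_3|+o(r_n^3).$$

Let the line $\tilde x_3\tilde p$ meet $[\tilde x_1\tilde x_2]$ at $\tilde m$, and split at the corresponding point $m\in[x_1x_2]$. By (20), $|mx_3|=|\tilde m\tilde x_3|+o(r_n^3)$. The hinges $(m;x_3,x_1)$ and $(m;x_3,x_2)$ are tight and share the leg $[mx_3]$.

Choose $p$ on this leg with $|mp|=|\tilde m\tilde p|$, and split both hinges at $p$. By (20) again, $|px_i|=|\tilde p\tilde x_i|+o(r_n^3)$ for all $i$. ∎

## 6. The global statements and sharpness

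By (3), the quadruples given by Theorem C(ii) satisfy
$$Q=\tfrac43K(x_*)\lambda_1\lambda_2\lambda_3A^2+o(\ell^4). \tag{21}$$
Their shapes converge to that of $q_0$, so $A$ is comparable to $\ell^2$.

**Proof of Theorem B.** Assume (a) and (b). Theorem C(i) gives $K(x_*)>-\infty$. If $K(x_*)<\kappa$, then (21) contradicts (b). Hence $K\ge\kappa$ everywhere. By globalization, $X$ has curvature $\ge\kappa-\varepsilon$ for every $\varepsilon>0$. Letting $\varepsilon\to0$ in (1) gives curvature $\ge\kappa$.

Conversely, suppose $X$ has curvature $\ge\kappa$. Replacing $p$ by the point $\tilde p$ from Kirszbraun's theorem does not increase $Q$ or the diameter. So it suffices to estimate (3) for a point of the solid model triangle. The same reduction is used in [LPZ].

The area of a small triangle in $\mathbb M_\kappa$ is comparable to its Euclidean model area. For $\kappa\ne0$, this follows from Lemma 1 and the Gauss–Bonnet formula. Thus $A_{ij}\lesssim A$, and (3) gives (a).

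For (b), consider two cases. If $|\sum\lambda_iw_i|^2\ge\ell^3$, the first term of (3) dominates. Otherwise $A_{ij}=\lambda_kA+o(\ell^2)$ for $\{i,j,k\}=\{1,2,3\}$, and (3) gives (b). ∎

**Proof of Theorem A.** The hypothesis implies (a) and (b) with $\kappa=0$. Conversely, Kirszbraun's theorem gives $Q\ge0$ in curvature $\ge0$. ∎

**Proof of Corollary D.** By globalization, it suffices to rule out $K=K(x_*)<0$.

For condition 1, take equal weights and unit vectors $v_i$ at mutual angles $2\pi/3$. By (2), the quadruples of Theorem C(ii) have
$$|px_i|=r_n+o(r_n^3),\qquad |x_ix_j|^2=3r_n^2-\tfrac14Kr_n^4+o(r_n^4).$$
They violate Jung's inequality by a positive multiple of $r_n^3$.

For condition 2, use the Gram matrix $\Gamma_{ij}=\frac12(|px_i|^2+|px_j|^2-|x_ix_j|^2)$ as coordinates. Then $Q=\lambda^{\mathsf T}\Gamma\lambda$, and quadruples in $\mathbb R^3$ form the positive semidefinite cone.

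The matrix $\Gamma_0$ of $q_0$ has rank two, with kernel spanned by $\lambda$. So it is a smooth boundary point of this cone, with inward normal $\lambda\lambda^{\mathsf T}$. Hence $dF(\Gamma_0)=cQ$ for some $c>0$.

The quadruples of Theorem C(ii) have $r_n^{-2}\Gamma=\Gamma_0+O(r_n^2)$. Therefore
$$F(r_n^{-2}\Gamma)=c\,r_n^{-2}Q+o(r_n^2).$$
By (21), this is negative for large $n$, a contradiction. ∎

**Sharpness.** In (b), the error $o(\ell^4)$ cannot be replaced by $\varepsilon\ell^4$ for any $\varepsilon>0$. A model plane of curvature slightly below $\kappa$ is a counterexample. The hyperbolic plane likewise shows that Theorem A fails with $\ell^4$ in place of $\ell^7$.

In fact, an error $\varepsilon\ell^4$ gives no lower curvature bound at all. Let $X$ be the complement of an open disc of radius $R$ in the plane, with its length metric. Replacing a chord of the disc by the shorter arc shows that, for nearby points,
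$$|x-y|\le|xy|_X\le|x-y|+CR^{-2}|x-y|^3.$$
Hence $Q\ge-C'R^{-2}\ell^4$ on small quadruples. But geodesics branch at every boundary point, so $K=-\infty$ there.

This space satisfies (a) with $\ell^4$ in place of $\ell^7$. It also satisfies (b) for any prescribed $\kappa<0$, once $R$ is large. Thus Theorems B and C(i) fail with exponent $4$.

## References

[AKP] S. Alexander, V. Kapovitch, A. Petrunin, *Alexandrov geometry: foundations*, Graduate Studies in Mathematics 236, AMS, 2024.

[BN] I. D. Berg, I. G. Nikolaev, *Quasilinearization and curvature of Aleksandrov spaces*, Geom. Dedicata 133 (2008).

[BGP] Yu. Burago, M. Gromov, G. Perelman, *A. D. Alexandrov spaces with curvature bounded below*, Russian Math. Surveys 47 (1992).

[HY] B.-X. Han, L. Yin, *Weak quadruple comparison and structure theory beyond Alexandrov geometry*, arXiv:2606.22777.

[LS1] U. Lang, V. Schroeder, *Kirszbraun's theorem and metric spaces of bounded curvature*, Geom. Funct. Anal. 7 (1997).

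[LS2] U. Lang, V. Schroeder, *On Toponogov's comparison theorem for Alexandrov spaces*, Enseign. Math. 59 (2013), 325–336.

[LP] N. Lebedeva, A. Petrunin, *Curvature bounded below: a definition a la Berg–Nikolaev*, arXiv:1008.3318.

[LPZ] N. Lebedeva, A. Petrunin, V. Zolotov, *Quadratic metric comparisons*, arXiv:2512.03353.

[Li] N. Li, *Globalization with probabilistic convexity*, arXiv:1310.6815.

[S] T. Sato, *An alternative proof of Berg and Nikolaev's characterization of CAT(0)-spaces via quadrilateral inequality*, Arch. Math. 93 (2009).

[SSW] X. Su, H. Sun, Y. Wang, *Pythagorean theorem & curvature with lower or upper bound*, arXiv:1911.01019.
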